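\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nondegenerate neckpinches]{A short proof of the formation and stability of nondegenerate neckpinches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Daskalopoulos and Sesum proved that a hypersurface which is close to a cylinder on a large set, and bends upward quadratically there, develops an isolated nondegenerate neckpinch under mean curvature flow. We give a short proof of this theorem, under weaker hypotheses. The argument is an improvement of flatness iteration in which hyperboloids take the place of planes. Apart from pseudolocality and interior estimates, it uses only the maximum principle and the Taylor expansion of a solution of the heat equation. The same iteration shows that nondegenerate neckpinches are stable under $C^2$ perturbations of the initial data.
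\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypersurfaces $M_t\subset\R^{n+1}$ evolve by mean curvature flow when their normal velocity is the mean curvature vector,
\[
(\partial_tX)^\perp=\vec H .
\]
A closed solution becomes singular in finite time, and Huisken \cite{Hu} showed that blowups at a singular point are self-shrinkers. Colding and Minicozzi proved that spheres and cylinders are the only stable singularity models \cite{CM1}, and that cylindrical blowups are unique \cite{CM2}.

The basic cylindrical singularity is the nondegenerate neckpinch, in which the neck is bent quadratically in every axial direction. It was studied under rotational symmetry by Angenent and Vel\'azquez \cite{AV} and by Gang and Sigal \cite{GS}, and for surfaces globally close to a cylinder by Gang, Knopf and Sigal \cite{GKS,GK}. Sun and Xue found the normal form of a general cylindrical singularity \cite{SX1} and proved that the nondegenerate ones are stable \cite{SX2}; see also \cite{SWX}. For their genericity we refer to \cite{Sz,DHS}. Recently Choi, Daskalopoulos and Sesum \cite{CDS} showed that a purely local condition on the initial hypersurface forces a nondegenerate neckpinch to form. Our purpose is to prove their result by a short and direct argument.

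Fix $1\le k<n$, and put $m=n-k$ and $q=\sqrt{2m}$. We write points as $X=(x,x')\in\R^k\times\R^{m+1}$ and set
\[
\cC=\R^k\times\Sp^m(q),\qquad D_R=\{|x|<R,\ |x'|<R\}.
\]
A hypersurface $M$ is a \emph{graph in $D_R$} with \emph{profile} $U>0$ if
\[
M\cap D_R=\{(x,U(x,\theta)\theta):|x|<R,\ \theta\in\Sp^m\},
\]
where $\Sp^m$ is the unit sphere.

A local hypothesis cannot prevent an earlier singularity far from the neck. For this reason a \emph{flow} will mean a unit-regular integral Brakke flow $\{M_t\}_{t\ge0}$, compact or not, which attains its initial data. Every closed embedded hypersurface is the initial condition of such a flow, and this flow agrees with the classical solution as long as the latter exists \cite{Il,Wh}. No further knowledge of weak solutions is needed below.

\begin{theorem}\label{thm-formation}
Given $n$ and $\Lambda$, there exist $\delta,\bar\ve>0$ with the following significance. Let $0<\ve\le\bar\ve$ and $4|\log\ve|\le L\le\ve^{-1/3}$. Suppose that $\mathrm{Ent}(M_0)\le\Lambda$ and that $M_0$ is a graph in $D_L$ with
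\begin{equation}\label{eq-data}
\big|U-q-\ve|x|^2\big|\le\delta\ve(1+|x|^2),\qquad |\nabla U|\le\frac1{4|\log\ve|}.
\end{equation}
Then there is a time $T=1+O(\ve)$ such that the flow is smooth in $D_{L/2}$ for $t<T$, and has exactly one singular point $p\in D_{L/2}$ at time $T$. The tangent flow at $(p,T)$ is unique, and is a multiplicity one shrinking cylinder $\R^k\times\Sp^{n-k}$.
\end{theorem}

\begin{theorem}\label{thm-main}
In the setting of Theorem \ref{thm-formation} there is a rotation $S$ such that
\begin{equation}\label{eq-rescaled}
\overline M_\tau=e^{\tau/2}S(M_t-p),\qquad \tau=-\log(T-t),
\end{equation}
converges to $\cC$ smoothly on compact sets. Its profile satisfies
\begin{equation}\label{eq-asymp}
u(y,\theta,\tau)=q+\frac q{4\tau}\big(|y|^2-2k\big)+O(\tau^{-3/2})
\end{equation}
uniformly on compact sets, and the error is $o(\tau^{-1})$ in $C^\ell_{\rm loc}$ for every $\ell$.
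\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{CDS}. There the error in \eqref{eq-data} is $o(\ve)(1+|x|^2)$, and the derivatives of $U$ up to order four are bounded by $C_n\ve(1+|x|^2)$. This implies \eqref{eq-data} for every $L$ in our range. The asymptotics in \cite{CDS} also assume $|\nabla_\theta U|=o(\ve)$, which we do not need.

If $M_0$ is a graph in the whole slab $\{|x|<L\}$, then by \eqref{eq-avoid} below we may replace $D_{L/2}$ by $\{|x|<L/2\}$. Also, the proofs use the flow only up to the time under consideration. They therefore apply to a complete classical solution for as long as it exists.
\end{remark}

\begin{definition}
Following \cite{SX1,CDS}, we call $(p,T)$ a \emph{nondegenerate neckpinch} if, for some rotation $S$, the hypersurfaces \eqref{eq-rescaled} converge to $\cC$ in $C^\infty_{\rm loc}$ and \eqref{eq-asymp} holds on compact sets with error $o(\tau^{-1})$.
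\end{definition}

The method also recovers the stability theorem of \cite{SX2,CDS} directly from this definition.

\begin{theorem}\label{thm-stability}
Let $\{M_t\}_{t\in[0,T)}$ be a smooth flow of closed embedded hypersurfaces with a nondegenerate neckpinch at $(p,T)$. There are arbitrarily small $r>0$, and for each of them an $\bar\ve>0$, with the following significance. If $\|\varphi\|_{C^2(M_0)}\le\bar\ve$, then any flow starting from $\{X+\varphi(X)\nu(X):X\in M_0\}$ has a nondegenerate neckpinch at a point $(\hat p,\hat T)$ with $|\hat p-p|\le r$ and $|\hat T-T|\le r^2$. This is its only singular point in $B_{2r}(p)\times(0,\hat T]$.
\end{theorem}

We do not track how $\bar\ve$ depends on $r$. For the flow after time $\hat T$, see \cite{SWX}.

\subsection{Outline of the proofs}
At every scale we compare the flow with a hyperboloid
\[
|x'|^2=2m+x\cdot Ax,
\]
where $A$ is a small positive definite matrix. Two features of this family make the proof short. First, hyperboloids flow to hyperboloids up to an error $O(|A|^3)$, with $A$ solving a Riccati equation (Section \ref{sec-graph}). The nonlinear mechanism of the neckpinch is thus built into the model, and the remainder only has to be treated to first order. Second, the modes of the linearized flow which fail to decay are all quadratic polynomials in $X$ (Section \ref{sec-linear}). Subtracting them leaves us with another quadric, and completing the square gives the new center, scale and rotation (Section \ref{sec-frame}). In the new coordinates the error has been halved.

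In Section \ref{sec-pinch} we iterate this step. The centers converge to the singular point, and the Riccati equation gives \eqref{eq-asymp}. In Section \ref{sec-regular} a cruder form of the same step shows that all other points are regular, which proves Theorems \ref{thm-formation} and \ref{thm-main}. Section \ref{sec-stability} proves Theorem \ref{thm-stability}.

The closest earlier argument is that of Sun and Xue \cite{SX2}. They also recenter the flow by an infinite sequence of similarities, and they observe that a nondegenerate quadratic term allows the linear axial modes to be removed by translation. We use both ideas. Their proof works in a Gaussian Sobolev space and builds on the normal forms of \cite{SX1}. The proof in \cite{CDS} combines Gaussian $L^2$ estimates with curvature pinching, symmetry improvement, barriers and degree theory. Here we use one barrier and one weighted supremum norm. We need no Gaussian estimates, no normal form, no \L ojasiewicz inequality and no shooting argument.

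Several other ingredients are borrowed. The compactness step is improvement of flatness in the style of Savin \cite{Sa}, and iteration in weighted supremum norms was used for semilinear blowup by Bricmont and Kupiainen \cite{BK}. Separating variables on the shrinking cylinder is as in the neck improvement theorem of Brendle and Choi \cite{BC}. That rescaling enlarges the region controlled by pseudolocality is exploited in \cite{CM2,SX1,BL}. Proving regularity by rescaling about nearby points goes back to Herrero and Vel\'azquez \cite{HV} and is also used in \cite{CDS}.

\subsection{Notation}
\begin{itemize}
\item All flows have entropy at most $\Lambda$. When we say that a time slice is a graph in some region, this includes that the flow is smooth there.
\item The \emph{slope} of a graph is $(|\nabla_xU|^2+U^{-2}|\nabla_\theta U|^2)^{1/2}$. It is scale invariant.
\item For matrices, $|A|$ is the operator norm, and $A\le\mu$ means $A\le\mu I$.
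\item We use a step size $\rho\in(0,\frac1{64}]$, fixed in Section \ref{sec-frame}, and put $t_*=1-\rho^2$.
\item $C_n$ denotes constants depending only on $n$. Unless stated otherwise, $C$ and $O(\cdot)$ may also depend on $\Lambda$ and $\rho$.
\end{itemize}

\section{Graphical estimates and the model hyperboloids}\label{sec-graph}

We use three standard facts. The first is avoidance of shrinking spheres \cite{Br}:
\begin{equation}\label{eq-avoid}
\dist(X,M_s)\le\sqrt{2n(t-s)}\qquad\text{for }X\in M_t,\ s<t .
\end{equation}
In particular, if $R>6\sqrt n$ and $M_0$ is a graph in $D_R$ with $U\le q+1$, then
\begin{equation}\label{eq-K0}
|x'|\le K_0:=q+1+2\sqrt n\qquad\text{on }M_t\cap D_{2R/3},\quad 0\le t\le2 .
\end{equation}

The second is pseudolocality \cite[Theorem 1.5 and Remarks 1.6]{INS}; see \cite[Remark A.3]{DH} for unit-regular flows. Given $\gamma>0$, there are $\gamma',\sigma>0$ depending on $n,\Lambda,\gamma$ with the following property. Suppose that $M_0$ is a $\gamma'$-Lipschitz graph over the base of a box $B^n_1\times(-1,1)$ centered at one of its points. Then for $t<\sigma^2$ the flow is smooth in the concentric box of size $\sigma$, and is a $\gamma$-Lipschitz graph there of height at most $\gamma\sigma$.

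The third is that Lipschitz graphical flows satisfy interior estimates of all orders \cite{EH}.

It is convenient to work with $W=U^2$. The equation for a graph over the cylinder becomes
\begin{equation}\label{eq-W}
\cN[W]:=W_t-\Delta_xW-\frac1W\Delta_\theta W+2m+\cE(W,\nabla W,\nabla^2W)=0 .
\end{equation}
Here $\cE$ is smooth for $W>0$ and vanishes to second order where $\nabla W=0$. We need its exact form only for functions independent of $\theta$, for which
\begin{equation}\label{eq-E}
\cE=\frac{2|\nabla W|^2+\nabla^2W(\nabla W,\nabla W)}{4W+|\nabla W|^2}.
\end{equation}

\begin{lemma}[Persistence of graphicality]\label{lem-graph}
Given $t_1\in(\frac14,1)$, $\ell\in\mathbb N$ and $\gamma>0$, there is $R_0$ with the following significance. Let $R\ge R_0$, and let $M_0$ be a graph in $D_R$ whose slope and $|U-q|$ are at most $1/R_0$. Then $M_t$ is a graph in $D_{2R/3}$ for $0\le t\le t_1$. Moreover $U-q\sqrt{1-t}$ is bounded by $\gamma$, and for $t\ge\frac14$ so are its derivatives up to order $\ell$.
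\end{lemma}

\begin{proof}
Consider a sequence of counterexamples with $R_0\to\infty$. By \eqref{eq-K0} only the region $|x'|\le K_0$ matters. After translating along the axis, it suffices to prove the following. If $M^i_0\to\cC$ locally in $C^1$, then on each compact set the $M^i_t$ are eventually graphs for $t\le t_1$, and $U^i\to q\sqrt{1-t}$ uniformly on $[0,t_1]$ and smoothly for $t>0$.

Apply pseudolocality with Lipschitz constant $\frac1{10}$, at a small fixed scale, around the points of $M^i_0$. By \eqref{eq-avoid} the resulting boxes cover $M^i_t$ on compact sets up to a small time $s=s(n,\Lambda)$. So for $t\le s$ the $M^i_t$ are graphs on larger and larger sets, with slope at most $1$ and $|U^i-q|\le\sqrt{2nt}+o(1)$. By the interior estimates a subsequence converges, uniformly for $t\ge0$ and smoothly for $t>0$, to an entire solution with bounded height and slope and with initial value $q$. By the maximum principle this solution is $q\sqrt{1-t}$. We may now rescale and start again from time $s/2$. Finitely many repetitions take us past $t_1$.
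\end{proof}

We turn to the model. For a symmetric $k\times k$ matrix $A$ with $0\le A\le1$, put
\begin{equation}\label{eq-model}
\begin{split}
A(t)&=A\Big(I+\tfrac1m|\log(1-t)|\,A\Big)^{-1},\\
W_A(x,t)&=2m(1-t)+2\int_0^t\tr A(s)\,ds+x\cdot A(t)x .
\end{split}
\end{equation}
Then $\frac d{dt}A(t)=-A(t)^2/(m(1-t))$, and \eqref{eq-E} gives
\[
\cN[W_A]=-\frac{x\cdot A(t)^2x}{m(1-t)}+\frac{2\,x\cdot\big(A(t)^2+A(t)^3\big)x}{W_A+x\cdot A(t)^2x}.
\]
The last denominator is at least $2m(1-t)$, and differs from it by $O(|A|(1+|x|^2))$. Hence
\begin{equation}\label{eq-residual}
|\cN[W_A]|\le C|A|^3(1+|x|^4)\qquad\text{for }0\le t\le t_* .
\end{equation}
The derivatives of $\cN[W_A]$ are likewise $O(|A|^3)$ on compact sets.

\begin{definition}
Let $\eta>0$ be small and $R=|\log\eta|$. A hypersurface is an \emph{$(A,\eta)$-neck} if it is a graph in $D_R$ with slope at most $1/R$, and
\begin{equation}\label{eq-neck}
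\big|U^2-2m-x\cdot Ax\big|\le\eta\,e^{|x|/2}.
\end{equation}
\end{definition}

An $(A,\eta)$-neck is also an $(A,\eta')$-neck for $\eta'>\eta$, provided that $U<|\log\eta'|$. This proviso will always hold.

\section{Barriers and the linearized flow}\label{sec-linear}

This section contains the only estimate on the flow that we need. It says that at time $t_*$ a neck is very close to a quadric. It is essential that $C_0$ does not depend on $\rho$.

\begin{proposition}[Approximation by a quadric]\label{prop-quadric}
There is $C_0=C_0(n)\ge1$, and for each $\rho\in(0,\frac1{64}]$ a number $\bar\eta>0$, with the following significance. Let $M_0$ be an $(A,\eta)$-neck with $A\ge0$ and $|A|^{5/2}\le\eta\le\bar\eta$, and let $R=|\log\eta|$.
\begin{enumerate}[\rm(a)]
\item For $0\le t\le t_*$, $M_t$ is a graph in $D_{2R/3}$, and
\[
|W-W_A|\le C_0\eta\,e^{2|x|}\qquad\text{for }|x|\le R/2 .
\]
\item Let $\lambda\in[\rho/2,2\rho]$, let $S$ be a rotation, and let $p=(z,z')$, with $|z|\le1$ and $|z'|+|S-I|\le\eta^{1/2}$. Then $\lambda^{-1}S(M_{t_*}-p)$ is a graph in $D_{2R}$, with slope at most $1/(2R)$ and profile at most $2q+1$. This graph is the image of a part of $M_{t_*}\cap D_{R/4}$.
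\item There is a polynomial
\[
P(X)=a+b\cdot x+x\cdot Ex+(c+Gx)\cdot x',
\]
with $E$ symmetric and $|a|,|b|,|E|,|c|,|G|\le C_0$, such that on $M_{t_*}\cap D_{R/2}$
\begin{equation}\label{eq-quadric}
\big||x'|^2-W_A(x,t_*)-\eta P(X)\big|\le C_0\,\eta\,\rho^{2+1/m}\,e^{|x|/(4\rho)} .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $o(1)$ refers to $\eta\to0$ with $\rho$ fixed.

\smallskip
\noindent\textbf{Step 1: proof of (a).}
At time $0$ we have $|U^2-2m|\le\eta^{2/5}R^2+\eta^{1/2}=o(1)$. By Lemma \ref{lem-graph} the flow is a graph in $D_{2R/3}$ up to time $t_*$, with $W-2m(1-t)=o(1)$. On this region also
\[
W-W_A=o(1),\qquad |\nabla W_A|+|\nabla^2W_A|=o(1),\qquad \cN[W_A]=o(\eta),
\]
the last by \eqref{eq-residual} and $|A|^3\le\eta^{6/5}$. Let
\[
\psi=\eta\exp\Big((2k+5)t+2\sqrt{1+|x|^2}\Big).
\]
Then $\psi\ge\eta$, $\psi_t-\Delta\psi\ge\psi$ and $|\nabla\psi|+|\nabla^2\psi|\le C_n\psi$.

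We claim that $|W-W_A|<\psi$ for $|x|\le R/2$. This holds at $t=0$ by \eqref{eq-neck}, and on $|x|=R/2$ because $\psi>1$ there. Otherwise $W$ first touches $V=W_A\pm\psi$ at an interior point, and parabolicity gives $\pm\cN[V]\le0$ there. At that point $\psi=|W-W_A|=o(1)$. The partial derivatives of $\cE$ vanish with the gradient, so the values of $\cE$ on $V$ and on $W_A$ differ by $o(1)\psi$. Therefore
\[
\pm\cN[V]\ge\psi_t-\Delta\psi-o(1)\psi-|\cN[W_A]|\ge(1-o(1))\psi>0,
\]
a contradiction. This proves (a).

\smallskip
\noindent\textbf{Step 2: proof of (b).}
At time $t_*$, on $|x|\le R/4+1$, part (a) gives
\[
|U-q\rho|\le C(\eta^{1/2}+\eta^{2/5}R^2)\le\eta^{1/3}.
\]
Lemma \ref{lem-graph} bounds the second derivatives of $U$, so by interpolation $|\nabla U|\le C\eta^{1/6}$ on $|x|\le R/4$. Up to a translation along the axis, the motion $X\mapsto S(X-p)$ is within $C\eta^{1/2}R$ of the identity in $C^1(D_R)$. It therefore preserves graphicality on a slightly smaller set, and the new slope is $O(\eta^{1/6})$. Since $2R\lambda\le R/16$, part (b) follows.

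\smallskip
\noindent\textbf{Step 3: proof of (c) for $|x|\le1$.}
We argue by compactness. Take any sequence of necks as in the statement with $\eta\to0$. It suffices to find a polynomial $P$ that works along a subsequence, with constants depending only on $n$.

Subtracting the equations for $W$ and $W_A$ gives a linear equation for $(W-W_A)/\eta$. By Lemma \ref{lem-graph} its coefficients converge in $C^1_{\rm loc}$, for $t\ge\frac14$, to those of
\begin{equation}\label{eq-linear}
f_t=\Delta_xf+\frac1{2m(1-t)}\Delta_\theta f .
\end{equation}
Its inhomogeneous term $-\cN[W_A]/\eta$ tends to zero in $C^1_{\rm loc}$. By (a) and the Schauder estimates, a subsequence converges locally uniformly to a solution $f$ of \eqref{eq-linear} on $\R^k\times\Sp^m\times[\frac12,t_*]$, with $|f|\le C_ne^{2|x|}$.

Solutions of exponential growth are determined by their initial values. Hence
\[
f(\cdot,t_*)=e^{s\Delta_\theta}g,\qquad g=e^{(t_*-\frac12)\Delta_x}f(\cdot,\tfrac12),\qquad s=\frac1{2m}\log\frac1{2\rho^2}.
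\]
As $\frac14\le t_*-\frac12\le\frac12$, the function $g$ and its $x$-derivatives up to order three are bounded by $C_n$ on $|x|\le1$. The first three eigenvalues of $-\Delta_\theta$ are $0$, $m$ and $2(m+1)$. Let $g_0(x)$ and $g_1(x)\cdot\theta$ be the projections of $g$ to the first two eigenspaces. Since $s\ge1/m$, $e^{-ms}=\sqrt2\rho$ and $e^{-2(m+1)s}=(2\rho^2)^{1+1/m}$, we get
\[
\big|f(x,\theta,t_*)-g_0(x)-\sqrt2\rho\,g_1(x)\cdot\theta\big|\le C_n\rho^{2+2/m}.
\]
Let $a+b\cdot x+x\cdot Ex$ and $c+Gx$ be the Taylor polynomials at $0$ of $g_0$ and of $\sqrt2g_1/q$. Their coefficients are bounded by $C_n$, and
\[
\big|f(x,\theta,t_*)-P(x,q\rho\theta)\big|\le C_n\big(|x|^3+\rho|x|^2+\rho^{2+2/m}\big)\le C_n\rho^{2+1/m}e^{|x|/(4\rho)} .
\]
On $M_{t_*}$ we have $x'=U\theta$ and $U\to q\rho$. So \eqref{eq-quadric} holds for $|x|\le1$ along the subsequence, after doubling the constant.

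\smallskip
\noindent\textbf{Step 4: proof of (c) for $|x|\ge1$.}
By (a) and the bounds on $P$, the left side of \eqref{eq-quadric} is at most $C_n\eta e^{2|x|}$. For $|x|\ge1$,
\[
e^{2|x|}\le e^{|x|/(8\rho)}\le e^{-1/(8\rho)}e^{|x|/(4\rho)}\le C_n\rho^3e^{|x|/(4\rho)} .
\]
This completes the proof.
\end{proof}

\section{Choice of center, scale and rotation}\label{sec-frame}

We now fix $\rho=\rho(n)$ so small that
\begin{equation}\label{eq-rho}
36\,q\,C_0\,\rho^{1/(2m)}\le1,
\end{equation}
and we put $\omega=\frac2m|\log\rho|$. The next proposition puts the quadric of Proposition \ref{prop-quadric} in standard position.

\begin{proposition}[Improvement of the neck]\label{prop-improve}
There is $\kappa_0>0$ with the following significance. Let $M_0$ be an $(A,\eta)$-neck, where
\[
0<\mu\le\kappa_0,\qquad \tfrac12\mu\le A\le2\mu,\qquad |A|^{5/2}\le\eta\le\kappa_0\mu .
\]
Then there are a matrix $A^+>0$, a point $p$, a rotation $S$ and a scale $\lambda\in[\rho/2,2\rho]$ such that $\lambda^{-1}S(M_{t_*}-p)$ is an $(A^+,\eta/2)$-neck. They satisfy
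\begin{gather}
\big|(A^+)^{-1}-A^{-1}-\omega I\big|\le C\eta/\mu^2,\qquad |p|\le C\eta/\mu,\qquad |S-I|\le C\eta,\label{eq-step1}\\
\lambda^2=\rho^2+\frac{t_*}m\tr A+O(\eta+\mu^2).\label{eq-step2}
\end{gather}
\end{proposition}

\begin{proof}
Take $P$ from Proposition \ref{prop-quadric} and set $A^+=A(t_*)+\eta E$. For small $\kappa_0$, both $A(t_*)$ and $A^+$ lie between $\mu/4$ and $3\mu$. Define
\[
z=-\tfrac\eta2(A^+)^{-1}b,\qquad 2m\lambda^2=W_A(0,t_*)+\eta a-z\cdot A^+z .
\]
Then $|z|\le C\eta/\mu\le\rho$ and $|z\cdot A^+z|\le C\eta$. Completing squares, the polynomial $Q=|x'|^2-W_A(x,t_*)-\eta P$ becomes
\[
Q=\big|x'-\tfrac\eta2(c+Gx)\big|^2-2m\lambda^2-(x-z)\cdot A^+(x-z)-\tfrac{\eta^2}4|c+Gx|^2 .
\]
Let $p=(z,\frac\eta2(c+Gz))$ and $S=\exp(\frac\eta2J)$, where $J$ is the skew-symmetric map $J(x,x')=(G^{\mathsf T}x',-Gx)$. The estimates \eqref{eq-step1} and \eqref{eq-step2} follow from \eqref{eq-model}, which in particular gives $A(t_*)^{-1}=A^{-1}+\omega I$.

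By Proposition \ref{prop-quadric}(b), it only remains to check \eqref{eq-neck}. Write $(y,y')=\lambda^{-1}S(X-p)$. For $X\in D_{R/4}$,
\[
\lambda y=x-z+O(\eta R),\qquad \lambda y'=x'-\tfrac\eta2(c+Gx)+O(\eta^2R).
\]
Consequently
\[
Q=\lambda^2\big(|y'|^2-2m-y\cdot A^+y\big)+O\big(\eta(\eta+\mu)R^2\big).
\]
The last term is $o(\eta)$, since $\mu\le2\eta^{2/5}$. Moreover $|x|\le2\rho(1+|y|)$. So on the new hypersurface \eqref{eq-quadric} and \eqref{eq-rho} give
\[
\big||y'|^2-2m-y\cdot A^+y\big|\le\big(4e^{1/2}C_0\rho^{1/m}+o(1)\big)\,\eta\,e^{|y|/2}\le\tfrac\eta2\,e^{|y|/2}. \qedhere
\]
\end{proof}

If we adjust only the scale, then the error grows, but more slowly than $\rho^{-2}$. This will be enough in Section \ref{sec-regular}. From now on we decrease $\bar\eta$ whenever convenient.

\begin{lemma}\label{lem-crude}
If $M_0$ is a $(0,\eta)$-neck with $\eta\le\bar\eta$, then there is $\lambda\in[\rho/2,2\rho]$ with $|\lambda^2-\rho^2|\le C_0\eta$ such that $\lambda^{-1}M_{t_*}$ is a $(0,\rho^{-3/2}\eta)$-neck.
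\end{lemma}

\begin{proof}
Define $\lambda$ by $2m\lambda^2=2m\rho^2+\eta a$, and write $X=\lambda(y,y')$. On $M_{t_*}\cap D_{R/4}$ we have $|x'|\le2q\rho$. Thus
\[
|P-a|\le C_0\rho\big(2|y|+|y|^2+2q(1+|y|)\big)\le8qC_0\rho\,e^{|y|/2}.
\]
With \eqref{eq-quadric} and \eqref{eq-rho} this gives
\[
\big||y'|^2-2m\big|\le36qC_0\rho^{-1}\eta\,e^{|y|/2}\le\rho^{-3/2}\eta\,e^{|y|/2}.
\]
The remaining conditions follow from Proposition \ref{prop-quadric}(b).
\end{proof}

\section{Developing a nondegenerate neckpinch}\label{sec-pinch}

In this section we iterate Proposition \ref{prop-improve}. The singular point is obtained as the limit of the centers, so we need not know beforehand that a singularity occurs.

\begin{proposition}\label{prop-pinch}
There exist $\kappa_1>0$ and $C_1$ with the following significance. If $0<\mu\le\kappa\le\kappa_1$ and $M_0$ is a $(\mu I,\kappa\mu)$-neck, then the flow has a nondegenerate neckpinch at a point $(p,T)$ with $|p|\le1$ and $|T-1|\le C_1\mu$. The conclusions of Theorem \ref{thm-main} hold at this point.
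\end{proposition}

\begin{proof}
\textbf{Step 1: the iteration.}
Put
\[
\mu_j=(\mu^{-1}+j\omega)^{-1},\qquad \eta_j=2^{-j}\kappa\mu+6\mu_j^{5/2}.
\]
For small $\kappa_1$ we have $\mu_j/\mu_{j+1}=1+\omega\mu_j\le\frac54$, and therefore
\begin{equation}\label{eq-etaj}
\eta_{j+1}\ge\tfrac12\eta_j,\qquad (2\mu_j)^{5/2}\le\eta_j\le2\kappa\mu_j .
\end{equation}
We construct times $t_j$, similarities $F_j(X)=r_j^{-1}S_j(X-p_j)$ and matrices $A_j$ with $\frac12\mu_j\le A_j\le2\mu_j$, such that the flow
\[
M^j_t=F_j\big(M_{t_j+r_j^2t}\big)
\]
starts from an $(A_j,\eta_j)$-neck. We begin with $t_0=0$, $F_0=\mathrm{id}$ and $A_0=\mu I$.

Given the data up to index $j$, \eqref{eq-etaj} allows us to apply Proposition \ref{prop-improve} to $M^j$. Let $F_{j+1}$ be $F_j$ followed by the similarity found there, whose scale we call $\lambda_j$. Let $A_{j+1}=A_j^+$ and $t_{j+1}=t_j+t_*r_j^2$. Then $M^{j+1}_0$ is an $(A_{j+1},\eta_{j+1})$-neck. Summing \eqref{eq-step1},
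\begin{equation}\label{eq-riccati}
\big|A_{j+1}^{-1}-\mu_{j+1}^{-1}I\big|\le C\sum_{i\le j}\frac{\eta_i}{\mu_i^2}\le C\big(\kappa\mu^{-1}+\mu_{j+1}^{-1/2}\big).
\end{equation}
For small $\kappa_1$ the right side is at most $\frac12\mu_{j+1}^{-1}$. Hence $\frac12\mu_{j+1}\le A_{j+1}\le2\mu_{j+1}$, and the induction continues.

\smallskip
\noindent\textbf{Step 2: the singular point.}
By construction
\begin{equation}\label{eq-frames}
r_{j+1}=\lambda_jr_j\le2\rho r_j,\qquad |p_{j+1}-p_j|\le Cr_j\eta_j/\mu_j,\qquad |S_{j+1}-S_j|\le C\eta_j .
\end{equation}
So $p_j$, $t_j$ and $S_j$ converge to limits $p$, $T$ and $S$, and $|p|\le C\kappa\le1$. By \eqref{eq-step2},
\begin{equation}\label{eq-radii}
r_j^2-r_{j+1}^2=(t_{j+1}-t_j)\Big(1-\tfrac1m\tr A_j+O(\eta_j+\mu_j^2)\Big).
\end{equation}
Summing from $j$ to infinity, and using that $\mu_j$ decreases, we obtain
\begin{equation}\label{eq-T}
|T-t_j-r_j^2|\le C_1\mu_jr_j^2 .
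\end{equation}
We may assume $C_1\kappa_1\le\frac12$.

\smallskip
\noindent\textbf{Step 3: the asymptotics.}
In this step $j\to\infty$, and constants may depend on $\mu$ and on the compact set considered. We have $\eta_j=O(j^{-5/2})$, so \eqref{eq-frames} gives
\begin{equation}\label{eq-frames2}
|S_j-S|+r_j^{-1}|p_j-p|=O(j^{-3/2}).
\end{equation}
Apply Lemma \ref{lem-graph} to $M^j$ with $t_1=1-\rho^2/4$. These flows converge smoothly to the shrinking cylinder on $[\frac14,t_1]$. Since $\lambda_j\to\rho$, the corresponding intervals of the original time overlap. Together with \eqref{eq-T} and \eqref{eq-frames2}, this shows that $\overline M_\tau\to\cC$ smoothly on compact sets.

Now let $t\in[t_j,t_{j+1}]$ and $\tau=-\log(T-t)$. By \eqref{eq-T}, $T-t$ is comparable to $r_j^2$. By \eqref{eq-step2}, $\log\lambda_j^{-2}=m\omega+O(1/j)$. Hence $\tau=m\omega j+O(\log j)$. On the other hand, \eqref{eq-riccati} gives $A_j^{-1}=\omega jI+O(j^{1/2})$. It follows that
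\[
A_i=\frac m\tau I+O\big((1+i-j)\,j^{-3/2}\big)\qquad\text{for all }i\ge j .
\]
We insert this in \eqref{eq-radii} and sum over $i\ge j$. The lengths $t_{i+1}-t_i$ decay geometrically, so
\[
r_j^2=(T-t_j)(1-k/\tau)+O(r_j^2j^{-3/2}).
\]
Let $X\in M_t$ with $|X-p|=O(r_j)$, and write $(\xi,\xi')=S_j(X-p_j)$. Proposition \ref{prop-quadric}(a) for $M^j$ and formula \eqref{eq-model} give
\begin{align*}
|\xi'|^2&=2mr_j^2-(2m-2\tr A_j)(t-t_j)+\xi\cdot A_j\xi+O(r_j^2j^{-2})\\
&=2m(T-t)\Big(1-\frac k\tau\Big)+\frac m\tau|\xi|^2+O(r_j^2j^{-3/2}).
\end{align*}
By \eqref{eq-frames2} we may replace $(\xi,\xi')$ by $S(X-p)$ within the same error. Dividing by $T-t$, we find
\[
u^2=2m+\frac m\tau\big(|y|^2-2k\big)+O(\tau^{-3/2}),
\]
which is \eqref{eq-asymp}. All derivatives of $u$ are bounded on compact sets, so interpolation makes the error $o(\tau^{-1})$ in $C^\ell_{\rm loc}$.
\end{proof}

\section{Regularity away from the neck and the proof of Theorems \ref{thm-formation} and \ref{thm-main}}\label{sec-regular}

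It remains to rule out other singular points. At axial distance $d$ from the waist, the bending delays the pinching by about $\mu d^2$, whereas the hypersurface deviates from a cylinder only by about $\mu d$. We first show that a deviation $\eta$ can advance the singular time by at most $C\eta$.

\begin{lemma}[Lifespan of a neck]\label{lem-life}
There is $C_2$ with the following significance. Let $M_0$ be a $(0,\eta)$-neck with $\eta\le\bar\eta$. If $(X,t)$ is a singular point with $x=0$, $|x'|\le K_0$ and $t>0$, then $t\ge1-C_2\eta$.
\end{lemma}

\begin{proof}
In this proof let $\eta_j=\rho^{-3j/2}\eta$, and let $N$ be the first index with $\eta_N>\bar\eta$. Start from $r_0=1$ and $t_0=0$, and apply Lemma \ref{lem-crude} $N$ times. We obtain $r_{j+1}=\lambda_jr_j$ and $t_{j+1}=t_j+t_*r_j^2$ such that $r_j^{-1}M_{t_j}$ is a $(0,\eta_j)$-neck. Since $\lambda_j\le2\rho$ and $\rho\le\frac1{64}$,
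\[
\eta_jr_j^2\le(4\rho^{1/2})^j\eta\le2^{-j}\eta .
\]
The number $t_j+r_j^2$ changes at each step by $r_j^2|\lambda_j^2-\rho^2|\le C_02^{-j}\eta$. Also $r_N^2\le\eta/\bar\eta$. Hence $t_N\ge1-C_2\eta$ with $C_2=2C_0+1/\bar\eta$.

Suppose that $t\le t_N$. We claim that $t>t_j$ and $|x'|\le K_0r_j$ for all $j\le N$, which is absurd for $j=N$. The claim holds for $j=0$. If it holds for some $j<N$, then $t>t_{j+1}$ by Proposition \ref{prop-quadric}(a). Moreover $|x'|\le(2K_0/\rho)\,r_{j+1}$ and $t-t_{j+1}\le2r_{j+1}^2$. For small $\bar\eta$ we can thus apply \eqref{eq-K0} to the neck $r_{j+1}^{-1}M_{t_{j+1}}$, and we get $|x'|\le K_0r_{j+1}$.
\end{proof}

\begin{lemma}[Points far from the waist]\label{lem-far}
There is $K>K_0$ such that the following holds for all small $\mu$. Let $\frac12\mu\le A\le2\mu$ and $K\le|x_0|\le\mu^{-2/5}$. Suppose that $M_0$ is a graph in $(x_0,0)+D_{|\log\mu|+1}$, with slope at most $1/|\log\mu|$ and
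\begin{equation}\label{eq-far}
\big|U^2-2m-x\cdot Ax\big|\le K^{-1}\mu|x_0|^2e^{|x-x_0|/2}.
\end{equation}
Then every singular point $(X,t)$ with $x=x_0$, $|x'|\le K_0$ and $t>0$ satisfies $t>1+C_1\mu$.
\end{lemma}

\begin{proof}
Let $\beta=x_0\cdot Ax_0$, so that $\frac12\mu|x_0|^2\le\beta\le2\mu^{1/5}$. With $h=x-x_0$ we have $|x\cdot Ax-\beta|\le2\mu(2|x_0||h|+|h|^2)$. Hence
\[
|U^2-2m-\beta|\le C_nK^{-1}\beta\,e^{|h|/2},
\]
where we take $C_n\ge1$. Put $\lambda^2=1+\beta/(2m)$ and $\eta=2C_n\beta/K$. For small $\mu$ we have $\mu\le\eta\le\bar\eta$ and $(\lambda-1)|\log\eta|\le1$. Therefore $\lambda^{-1}(M_0-(x_0,0))$ is a $(0,\eta)$-neck. By Lemma \ref{lem-life},
\[
t\ge\Big(1+\frac\beta{2m}\Big)\Big(1-\frac{2C_nC_2\beta}K\Big)\ge1+\frac\beta{4m}\ge1+\frac{K^2\mu}{8m}>1+C_1\mu,
\]
provided that $K$ is large in terms of $n$, $C_1$ and $C_2$.
\end{proof}

We fix this $K$, and then set
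\[
K'=\frac2\rho(2K+1),\qquad \kappa=\min\Big\{\kappa_1,\ \tfrac12e^{-K'-1}\Big\}.
\]

\begin{proposition}[Isolation]\label{prop-isolated}
If $\mu$ is small and $M_0$ is a $(\mu I,\kappa\mu)$-neck, then the point $(p,T)$ of Proposition \ref{prop-pinch} is the only singular point in $D_K\times(0,T]$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec-pinch}. Let $(X,t)\in D_K\times(0,T]$ be singular. It suffices to show that $t>t_j$ and $F_j(X)\in D_K$ for every $j$, since letting $j\to\infty$ then gives $(X,t)=(p,T)$.

Suppose this holds for $j-1$. Then $t>t_j$ by Proposition \ref{prop-quadric}(a), and $F_j(X)=(y,y')$ has norm at most $K'$. So $(y,y')$ is a singular point of $M^j$ at a positive time, and by \eqref{eq-T} this time is at most $1+C_1\mu_j$. By \eqref{eq-K0}, $|y'|\le K_0<K$.

Assume that $|y|\ge K$. By \eqref{eq-etaj}, $\eta_j\le e^{-K'-1}\mu_j$. This gives
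\[
|\log\eta_j|\ge|y|+|\log\mu_j|+1,\qquad \eta_je^{|x|/2}\le\mu_je^{|x-y|/2}.
\]
Thus Lemma \ref{lem-far} applies to $M^j$ with $A_j$, $\mu_j$ and $x_0=y$, and it contradicts the bound on the time. Hence $F_j(X)\in D_K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-formation} and \ref{thm-main}]
Let $\mu=2q\ve$ and $\delta=\min\{\kappa/6,\,1/(24K)\}$. Since $\ve L^2\le\ve^{1/3}$, squaring \eqref{eq-data} gives, for small $\ve$,
\begin{equation}\label{eq-data2}
\big|U^2-2m-\mu|x|^2\big|\le2\delta\mu(1+|x|^2)\qquad\text{in }D_L .
\end{equation}
The slope is at most $1/(4|\log\ve|)$, and $1+|x|^2\le3e^{|x|/2}$. So $M_0$ is a $(\mu I,\kappa\mu)$-neck. Proposition \ref{prop-pinch} provides a singular point $(p,T)$ with the asymptotics of Theorem \ref{thm-main}. In particular its tangent flow is unique and cylindrical.

Let $((x_0,x_0'),t)$ be any singular point in $D_{L/2}\times(0,T]$. By \eqref{eq-K0}, $|x_0'|\le K_0$. If $|x_0|\ge K$, then $1+|x|^2\le12|x_0|^2e^{|x-x_0|/2}$, so \eqref{eq-data2} implies \eqref{eq-far} with $A=\mu I$. Also $(x_0,0)+D_{|\log\mu|+1}\subset D_L$ and $|x_0|\le\mu^{-2/5}$. Lemma \ref{lem-far} then gives $t>1+C_1\mu\ge T$, which is false. Hence the point lies in $D_K\times(0,T]$, and it equals $(p,T)$ by Proposition \ref{prop-isolated}.
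\end{proof}

\section{Stability of nondegenerate neckpinches}\label{sec-stability}

The definition of nondegeneracy gives information only on compact sets. The barrier of Section \ref{sec-linear} carries it outward, and so produces a neck to which Propositions \ref{prop-pinch} and \ref{prop-isolated} apply.

\begin{proof}[Proof of Theorem \ref{thm-stability}]
Let $\Lambda$ bound the entropy of all hypersurfaces $C^2$-close to $M_0$, and let $\overline M_\tau$ be as in \eqref{eq-rescaled}. In this proof constants may depend on the given flow.

\smallskip
\noindent\textbf{Step 1: a rough bound.}
Let $h=2|\log\rho|$. Suppose that $\overline M_\tau$ is a $(0,\eta)$-neck with $\eta\le\bar\eta$. The flow starting from it equals $\rho\overline M_{\tau+h}$ at time $t_*$. By parts (a) and (b) of Proposition \ref{prop-quadric}, $\overline M_{\tau+h}$ is a graph in $D_{2|\log\eta|}$ with slope at most $1/(2|\log\eta|)$, and
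\begin{equation}\label{eq-out}
|u^2-2m|\le C_0\rho^{-2}\eta\,e^{|y|/4}.
\end{equation}
Outside a fixed compact set the right side is at most $\frac\eta2e^{|y|/2}$. On that compact set, nondegeneracy bounds the left side by $C_3/(\tau+h)$ for large $\tau$. So $\overline M_{\tau+h}$ is a $(0,\eta')$-neck with
\[
\eta'=\max\{\eta/2,\ C_3/(\tau+h)\}.
\]
Since $\overline M_\tau\to\cC$, we can start this iteration at a large time with $\eta=\bar\eta$. After finitely many steps the second term is always the larger one. Hence, along a sequence $\tau\to\infty$, the hypersurface $\overline M_\tau$ satisfies \eqref{eq-out}, and the graph and slope conditions preceding it, with $\eta=C_3/(\tau-h)$.

\smallskip
\noindent\textbf{Step 2: the neck.}
For these $\tau$ put $\mu=m/\tau$ and $\lambda^2=1-k/\tau$, and let $\tilde u$ be the profile of $\lambda^{-1}\overline M_\tau$. The function
\[
\tilde u^2-2m-\mu|y|^2
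\]
is bounded by $C\mu e^{|y|/4}$ by Step 1. It is $o(\mu)$ on compact sets by nondegeneracy. Therefore it is bounded by $\frac12\kappa\mu e^{|y|/2}$ when $\tau$ is large. Thus $\lambda^{-1}\overline M_\tau$ is a $(\mu I,\kappa\mu/2)$-neck.

\smallskip
\noindent\textbf{Step 3: perturbation.}
Fix such a $\tau$, as large as we like, and let $r=\lambda e^{-\tau/2}$. Smooth flows depend continuously on their initial data. So if $\|\varphi\|_{C^2}$ is small, the perturbed flow is smooth up to time $T-e^{-\tau}$, and at that time it is as close in $C^1$ to the original flow as we wish. Its image under $X\mapsto r^{-1}S(X-p)$ is then a $(\mu I,\kappa\mu)$-neck. We apply Propositions \ref{prop-pinch} and \ref{prop-isolated} and scale back. This gives a nondegenerate neckpinch $(\hat p,\hat T)$ with $|\hat p-p|\le r$ and $|\hat T-T|\le C\mu r^2\le r^2$. It is the only singular point in $B_{Kr}(p)\times(0,\hat T]$, and $K>2$.
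\end{proof}

\end{document}
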